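\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\maxdeg}{maxdeg}

\title[The regularity formula for $\FI$-modules]{A short proof of the regularity formula for $\FI$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D45, 20C30}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nagpal, Sam, and Snowden that computes the regularity of an $\FI$-module from its local cohomology. A signed sum on the Koszul complex maps the top strand of $\Tor$ onto the extremal local cohomology groups. The resulting explicit range confirms a conjecture of Bahran.
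\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo--Mumford regularity of a graded module over a polynomial ring can be read off from its syzygies or, equally well, from its local cohomology \cite{EG}. Li and Ramos \cite[Conjecture~1.3]{LR} predicted that $\FI$-modules behave in the same way, and Nagpal, Sam, and Snowden \cite{NSS} proved this. The purpose of this note is to give a simpler proof.

We begin with notation. Throughout, $\bk$ is a commutative noetherian ring, and an {\bf $\FI$-module} is a functor $M$ from finite sets and injections to $\bk$-modules. Put $[j]=\{1,\dots,j\}$ and $M_j=M([j])$, and let $\maxdeg(M)=\sup\{j : M_j \ne 0\}$, with $\sup\emptyset=-\infty$. The functors $\Tor_n$ are the left derived functors of
\[
\Tor_0(M)(S)=\operatorname{coker}\Big(\bigoplus_{R \subsetneq S} M(R) \to M(S)\Big).
\]
An element of $M$ is {\bf torsion} if some injection kills it. These elements form a submodule $\Gamma(M)$, and the right derived functors of $\Gamma$ are the {\bf local cohomology} functors $\rH^i_{\fm}$. Set
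\begin{align*}
t_n(M)&=\maxdeg \Tor_n(M), & \reg(M)&=\sup_{n \ge 0}\,(t_n(M)-n),\\
h^i(M)&=\maxdeg \rH^i_{\fm}(M), & \rho(M)&=\sup_{i \ge 0}\,(h^i(M)+i).
\end{align*}
The following is \cite[Theorem~1.1]{NSS}, together with an explicit range.

\begin{theorem} \label{thm:main}
If $M$ is a finitely generated $\FI$-module, then $\rho(M)<\infty$ and
\[
t_n(M) \le n+\rho(M) \qquad \text{for all $n>0$,}
\]
with equality for $n \gg 0$. Consequently,
\[
\max_{n>0}\,(t_n(M)-n)=\rho(M) \qquad \text{and} \qquad \reg(M)=\max(t_0(M),\rho(M)).
\]
More precisely, if $r$ is any index with $h^r(M)+r=\rho(M)$, then $t_n(M)=n+\rho(M)$ for all $n \ge \max(1,h^r(M)-r)$.
\end{theorem}

\begin{remark}
The finiteness of $\rho(M)$ and the inequality are due to Li and Ramos \cite[Theorems~E and~F]{LR}, so the difficulty lies in the equality. For torsion modules, Gan and Li obtained it by counting dimensions \cite[Theorem~2]{GL}. We do not assume any of these results.
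\end{remark}

\begin{remark}
By refining the method of \cite{NSS}, Bahran \cite[Theorem~A]{Ba1} obtained the range in Theorem~\ref{thm:main} for the smallest possible $r$, provided that $2$ is invertible in $\bk$. For general $\bk$ he obtained $n \ge \max(1,2h^r(M)-r)$, and he conjectured that the better range always holds. Remark~\ref{rmk:fp} deduces the conjecture in the generality in which he posed it.
\end{remark}

\subsection*{Overview of proof}

As in \cite{NSS}, we first replace $M$ by a complex $T$ whose cohomology is $\rH^{\bullet}_{\fm}(M)$. One must then show that the extremal cohomology of $T$ does not cancel in the Koszul complex. In \cite{NSS} this is done by inverting $2$ or $3$, constructing suitable idempotent ideals in $\bk[S_2]$ and $\bk[S_3]$, using them to define an invariant of symmetric group representations, and following this invariant through two inductions.

Here we write down a map that detects the extremal classes. Choose $d$ disjoint pairs, and take the signed sum of a Koszul cochain over the $2^d$ sets that contain one element of each pair. This sum vanishes on coboundaries, because the terms cancel two at a time. It is natural in the module, so it applies directly to the complex $T$.

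The passage from $M$ to $T$ also becomes more elementary. We take $T$ to be the torsion part of an injective resolution, and so need neither semi-induced modules nor the structure theorem used in \cite{NSS}. The proof quotes just two results on $\FI$-modules, both of which are also used there: the noetherian property, and the fact that the Koszul complex computes $\Tor$.

\subsection*{Outline of paper}

The reduction to $T$ is carried out in \S\ref{sec:prelim}. The new argument is in \S\ref{sec:koszul}, which needs only the definition of the Koszul complex. The theorem is deduced in \S\ref{sec:main}.

\section{Preliminaries on Tor and local cohomology} \label{sec:prelim}

The two propositions of this section are known for finitely generated modules (see \cite[\S 4]{NSS} and \cite[Theorem~E]{LR}). We give direct proofs by standard methods. We use the {\bf noetherian property} \cite[Theorem~A]{CEFN}: submodules of finitely generated $\FI$-modules are finitely generated. Note also that a finitely generated torsion module vanishes in large degrees, since an element killed by one injection $S \to S'$ is killed by every injection from $S$ to a set of size at least $|S'|$.

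For $N \ge 0$, the {\bf Koszul complex} $K_N(M)$ is the cochain complex with
\[
K_N^j(M)=\bigoplus_{S \subseteq [N],\ |S|=j} M(S), \qquad
(\partial x)_S=\sum_{a=1}^{|S|} (-1)^a\, x_{S \setminus \{s_a\}}.
\]
Here $s_1<s_2<\cdots$ are the elements of $S$, and each term is mapped to $M(S)$ along the inclusion. The functor $K_N$ is exact. For every $\FI$-module $M$ we have
\begin{equation} \label{eq:koszul}
\Tor_n(M)_N \cong \rH^{N-n}(K_N(M))
\end{equation}
by \cite[Theorem~1]{GL}, where the summands are indexed by the complements of the sets $S$. If $T$ is a cochain complex of $\FI$-modules, then $K_N(T)$ denotes the total complex of the double complex $K_N^j(T^i)$.

The {\bf shift} of $M$ is given by $(\Sigma M)(S)=M(S \sqcup \{*\})$. There is a natural map $\iota \colon M \to \Sigma M$, whose cokernel is the {\bf derivative} $\Delta M$. If $M$ is torsion-free, meaning that $\Gamma(M)=0$, then $\iota$ is injective. The functor $\Sigma$ is exact and commutes with $\Gamma$. It also preserves injectives, because it has the exact left adjoint $(LM)(S)=\bigoplus_{s \in S} M(S \setminus \{s\})$ (compare \cite[Theorem~A]{LR}).

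The first lemma is proved like its counterpart in commutative algebra.

\begin{lemma} \label{lem:inj}
If $I$ is an injective $\FI$-module, then so are $\Gamma(I)$ and $I/\Gamma(I)$.
\end{lemma}

\begin{proof}
By Baer's criterion, $\Gamma(I)$ is injective if every map $f \colon A \to \Gamma(I)$, defined on a submodule of a finitely generated module $P$, extends to $P$. Since $A$ is finitely generated, $f$ vanishes in degrees $>m$ for some $m$. Thus $f$ factors through $A/A_{>m} \subseteq P/P_{>m}$, and extends to a map $P/P_{>m} \to I$. The source of this map is torsion, so its image lies in $\Gamma(I)$. Hence $\Gamma(I)$ is injective, and $I/\Gamma(I)$ is then a summand of $I$.
\end{proof}

The next proof uses the mapping cone that underlies Gan's long exact sequence \cite{Ga}.

\begin{lemma} \label{lem:acyclic}
If $Q$ is torsion-free and injective, then $\rH^j(K_N(Q))=0$ for $j<N$.
\end{lemma}

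\begin{proof}
The injection $\iota \colon Q \to \Sigma Q$ splits. So $\Delta Q$ is a summand of $\Sigma Q$, and is again torsion-free and injective. Sorting the subsets of $[N+1]$ by whether they contain $N+1$ gives
\[
K_{N+1}^j(Q)=K_N^j(Q) \oplus K_N^{j-1}(\Sigma Q), \qquad
\partial(x,y)=(\partial x,\ \partial y+(-1)^{j+1}\iota x).
\]
Up to shift and signs, this is the cone of the injection $K_N(\iota)$. Therefore $\rH^j(K_{N+1}(Q)) \cong \rH^{j-1}(K_N(\Delta Q))$. Now induct on $N$, the case $N=0$ being trivial.
\end{proof}

\begin{proposition} \label{prop:compare}
Let $M \to I$ be an injective resolution of an $\FI$-module, and put $T=\Gamma(I)$. Then $\Tor_n(M)_N \cong \rH^{N-n}(K_N(T))$ for all $n>0$ and $N \ge 0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inj}, $I/T$ is a complex of torsion-free injectives in nonnegative degrees. By Lemma~\ref{lem:acyclic}, $K_N(I/T)$ therefore has no cohomology in degrees $<N$. So $K_N(T) \to K_N(I)$ is an isomorphism on cohomology in degrees $<N$. The map $K_N(M) \to K_N(I)$ is a quasi-isomorphism since $K_N$ is exact. Now apply \eqref{eq:koszul}.
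\end{proof}

Finiteness follows by induction on the derivative, in the manner of \cite{LY,Ch}. The exact sequence in the proof can also be found in \cite[Proposition~2.6]{Ba2}.

\begin{proposition} \label{prop:finite}
If $M$ is finitely generated, then $\rho(M)<\infty$.
\end{proposition}

\begin{proof}
Suppose $M$ is generated in degrees $\le g$. We induct on $g$, starting from $g=-1$, where $M=0$. We have $h^0(M)<\infty$ since $\Gamma(M)$ is finitely generated. By Lemma~\ref{lem:inj}, a torsion module has a resolution by torsion injectives, and so has no higher local cohomology. Thus $\rH^i_{\fm}(M)=\rH^i_{\fm}(M/\Gamma(M))$ for $i>0$, and we may assume that $M$ is torsion-free.

The module $(\Sigma M)(S)$ is spanned by the elements $f_*(x)$, where $x \in M_e$ is a generator and $f \colon [e] \to S \sqcup \{*\}$ is an injection. Such an element dies in $\Delta M$ if $f$ misses $*$, and otherwise comes from a subset of $S$ of size $e-1$. So $\Delta M$ is finitely generated in degrees $\le g-1$, and $\rho(\Delta M)<\infty$.

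Since $\Sigma$ preserves injective resolutions and commutes with $\Gamma$, it commutes with $\rH^i_{\fm}$, compatibly with $\iota$. The sequence $0 \to M \to \Sigma M \to \Delta M \to 0$ thus yields exact sequences
\[
\rH^{i-1}_{\fm}(\Delta M)_j \longrightarrow \rH^i_{\fm}(M)_j \stackrel{\iota}{\longrightarrow} \rH^i_{\fm}(M)_{j+1}.
\]
If $i+j>\rho(\Delta M)+1$, then $\iota$ is injective in degree $j$ and in all higher degrees. As $\rH^i_{\fm}(M)$ is torsion, this forces $\rH^i_{\fm}(M)_j=0$. Hence $\rho(M) \le \rho(\Delta M)+1$.
\end{proof}

\section{A result on Koszul complexes} \label{sec:koszul}

Suppose that $0 \le 2d \le N$. A {\bf transversal} is a $d$-element subset of $[N]$ that contains one element from each of the pairs
\[
\{1,2\},\ \{3,4\},\ \dots,\ \{2d-1,2d\}.
\]
For a transversal $S$, let $\pi_S \colon S \to [d]$ be the bijection $s \mapsto \lceil s/2 \rceil$, and put $\epsilon(S)=\prod_{s \in S}(-1)^s$. Define a map, natural in the $\FI$-module $M$, by
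\[
\varphi \colon K_N^d(M) \to M_d, \qquad
\varphi(x)=\sum_{S \text{ transversal}} \epsilon(S)\,(\pi_S)_*(x_S).
\]
When $d=0$, the only transversal is $\emptyset$ and $\varphi$ is the identity.

\begin{lemma} \label{lem:phi}
The composite $\varphi \circ \partial \colon K_N^{d-1}(M) \to M_d$ is zero.
\end{lemma}

\begin{proof}
Let $y \in M(R)$ with $|R|=d-1$. If no transversal contains $R$, then $\varphi(\partial y)=0$ trivially. Otherwise $R$ misses exactly one pair $\{2a-1,2a\}$, and the transversals containing $R$ are $R \cup \{2a-1\}$ and $R \cup \{2a\}$. For both of these sets $S$, the added element is in position $a$, and the composite $R \subset S \to [d]$ is $s \mapsto \lceil s/2 \rceil$. The two signs $\epsilon(S)$ are opposite, so the two terms of $\varphi(\partial y)$ cancel.
\end{proof}

\begin{proposition} \label{prop:key}
Let $T$ be a cochain complex of $\FI$-modules, and let $c$ be an integer such that $\rH^i(T)_j=0$ whenever $i+j>c$.
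\begin{enumerate}
\item[(a)] We have $\rH^m(K_N(T))=0$ for all $m>c$ and $N \ge 0$.
\item[(b)] If $0 \le 2d \le N$, then $\varphi$ induces a surjection $\rH^c(K_N(T)) \to \rH^{c-d}(T)_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F^j \subseteq K_N(T)$ be the subcomplex formed by the summands with $|S| \ge j$. Then $F^0=K_N(T)$, $F^{N+1}=0$, and
\[
F^j/F^{j+1}=\bigoplus_{|S|=j} T(S)[-j],
\]
where $[-j]$ denotes the cohomological shift. The $m$th cohomology of this quotient is a sum of copies of $\rH^{m-j}(T)_j$, so it vanishes for $m>c$. By descending induction on $j$, we get $\rH^m(F^j)=0$ for all $m>c$ and all $j$. The case $j=0$ is (a).

For (b), extend $\varphi$ by zero on the summands with $|S| \ne d$. By naturality and Lemma~\ref{lem:phi}, the result is a map of complexes $K_N(T) \to T_d[-d]$. It kills $F^{d+1}$, so we have a commutative square
\[
\begin{CD}
F^d @>>> K_N(T) \\
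@VVV @VV{\varphi}V \\
F^d/F^{d+1} @>>> T_d[-d].
\end{CD}
\]
The left map is surjective on $\rH^c$, because $\rH^{c+1}(F^{d+1})=0$. So is the bottom map, because it restricts to an isomorphism on the summand $T(S)[-d]$ for any one transversal $S$. Hence the right map is surjective on $\rH^c$.
\end{proof}

\begin{remark}
For constant coefficients, $\varphi$ is evaluation on the fundamental cycle of the boundary of a cross-polytope. Disjoint pairs have been used in this subject before: products over disjoint transpositions appear in the work of Church and Ellenberg \cite{CE}, and they generate the ideals of \cite[\S 3]{NSS} when $2$ is invertible. Those ideals need to be idempotent so that the resulting invariant behaves well in exact sequences, and this is why $2$ or $3$ is inverted there. A map of complexes is subject to no such requirement.
\end{remark}

\section{The main theorem} \label{sec:main}

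\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\rho=\rho(M)$. We have $\rho<\infty$ by Proposition~\ref{prop:finite}, so the supremum defining $\rho$ is attained. Let $T$ be as in Proposition~\ref{prop:compare}, so that $\rH^i(T)=\rH^i_{\fm}(M)$, and let $n>0$. Proposition~\ref{prop:key} applies to $T$ with any integer $c \ge \rho$. Part (a) gives
\[
\Tor_n(M)_N \cong \rH^{N-n}(K_N(T))=0 \qquad \text{for $N>n+\rho$.}
\]
Thus $t_n(M) \le n+\rho$. If $\rho=-\infty$, this is an equality.

Otherwise, let $r$ satisfy $h^r(M)+r=\rho$, and put $d=h^r(M)$ and $N=n+\rho$. If $n \ge d-r$, then $N \ge 2d$, and part (b) with $c=\rho$ gives a surjection
\[
\Tor_n(M)_{n+\rho} \cong \rH^{\rho}(K_N(T)) \twoheadrightarrow \rH^r_{\fm}(M)_d \ne 0.
\]
So $t_n(M)=n+\rho$ for all $n \ge \max(1,d-r)$. The formulas for $\max_{n>0}(t_n(M)-n)$ and $\reg(M)$ follow at once.
\end{proof}

\begin{remark} \label{rmk:fp}
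Finite generation of $M$ was used only to ensure that $\rho(M)<\infty$. This lets us extend the theorem to the setting of \cite{Ba1}, where $\bk$ is any commutative ring and $M$ is presented in finite degrees, that is, $t_0(M),t_1(M)<\infty$.

For this we quote \cite[Theorem~2.10]{CMNR}, in the form used in \cite[\S 3.2]{Ba1}. It provides a finite complex $M=C^0 \to C^1 \to \cdots \to C^m$ that is exact on all large sets and in which $C^1,\dots,C^m$ are presented in finite degrees and have no higher $\Tor$. It also asserts that $\rH^i(C) \cong \rH^i_{\fm}(M)$ for every such complex. In particular, $\rho(M)<\infty$.

By \eqref{eq:koszul}, which holds over any commutative ring, restricting scalars to $\bZ$ does not change the numbers $t_n$. So $C$ has the same properties over $\bZ$, and the numbers $h^i(M)$ do not change either. The proof above, applied over $\bZ$, now gives all the conclusions of Theorem~\ref{thm:main} for $M$. This proves the conjecture stated at the end of \cite[\S 1]{Ba1}.
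\end{remark}

\end{document}
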